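\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title[VMHS and Nakano semipositivity]{Variations of mixed Hodge structure and
Nakano semipositivity theorems with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rmax}{\operatorname*{rmax}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
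\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the sheaves $R^if_*\omega_{X/Y}(D)$ in the semipositivity theorem
of Fujino and Fujisawa carry smooth Hermitian metrics whose Nakano curvature has
arbitrarily small negative part. We also remove the assumption that the local
monodromies are unipotent. The loss of Nakano positivity is then controlled by a
sharp numerical condition on the strata of the discriminant. In particular,
$R^if_*\omega_X(D)\otimes L^{\otimes(\dim Y+2)}$ is Nakano positive for every
ample line bundle $L$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,D)$ be a simple normal crossing pair with $D$ reduced, and let
$f\colon X\to Y$ be a proper surjective morphism onto a connected compact
complex manifold of dimension $n$. We study the curvature of the higher direct
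images of $\omega_{X/Y}(D)$ in the following situation.

\begin{say}[Setting]\label{setting}
Either $f$ is a projective morphism of algebraic varieties, or all the strata of
$(X,D)$ are K\"ahler manifolds. Each stratum of $(X,D)$ dominates $Y$ and is
smooth over $Y^*=Y\setminus\Sigma$, where $\Sigma=\sum_{j\in I}\Sigma_j$ is a
simple normal crossing divisor. We fix $i$ and put $d=\dim X-n$,
\[
E=R^if_*\omega_{X/Y}(D),\qquad
\bV=\bigl(R^{d-i}(f|_{X\setminus D})_!\bQ\bigr)\big|_{Y^*}.
\]
\end{say}

Fujino and Fujisawa proved that $E$ is locally free, and that it is nef when the
local monodromies of $\bV$ are unipotent (\cite[Theorem 1.1]{ff1}; see
\cite{ff3} for the K\"ahler case and \cite{ffs} for another proof). This extends
the Fujita--Kawamata theorem \cite{kaw1}. Without unipotency, $E$ need not be nef
\cite[Example 7.9]{ff1}. In this paper we strengthen the conclusion of their
theorem and remove its hypothesis on the monodromy. We fix a Hermitian form
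$\omega$ on $Y$.

\begin{defn}[Nakano nefness]\label{def-nef}
Let $G$ be a holomorphic vector bundle and $\theta$ a smooth real $(1,1)$-form on
$Y$. We call $G\langle\theta\rangle$ \emph{Nakano nef} if, for every $\ve>0$,
there is a Hermitian metric on $G$, smooth on the whole of $Y$, whose curvature
is at least $-\theta-\ve\omega$ in the sense of Nakano. If this holds for
$\theta=0$, we call $G$ Nakano nef.
\end{defn}

A Nakano nef bundle is nef. On the other hand, an ample and globally generated
bundle need not be Nakano nef (Example \ref{ex-ample}). The next theorem is a
special case of our main result, Theorem \ref{main}.

\begin{thm}[Nakano semipositivity theorem]\label{thmA}
In {\rm\ref{setting}}, assume that for each $j$ either the local monodromy of
$\bV$ around $\Sigma_j$ is unipotent or the normal bundle of $\Sigma_j$ is nef.
Then $R^if_*\omega_{X/Y}(D)$ is Nakano nef.
\end{thm}

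Thus no condition on the monodromy is needed if $Y$ is a projective space or an
abelian variety. To state the general result, we call a connected component $S$
of $\Sigma_J=\bigcap_{j\in J}\Sigma_j$ a \emph{stratum of type $J$} of
$(Y,\Sigma)$. The stratum of type $\emptyset$ is $Y$. Each stratum carries a
finite set $\Exp_S(E)\subset[0,1)^J$ of \emph{exponents}, which record the orders
of growth of the Hodge norms along $S$ (Definition \ref{def-exp} and
\ref{geom}). They are among the joint eigenvalues of the residues of the lower
canonical extension of $\bV$.

\begin{thm}[cf.~Theorem \ref{main}]\label{thmB}
In {\rm\ref{setting}}, let $\theta$ be a smooth real $(1,1)$-form on $Y$ such that
\begin{equation}\tag{N}\label{N}
\theta+\sum_{j\in J}a_j\,c_1(\Sigma_j)\ \text{ is nef on } S
\end{equation}
for every $J\subset I$, every stratum $S$ of type $J$, and every $a\in\Exp_S(E)$.
Then $E\langle\theta\rangle$ is Nakano nef.
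\end{thm}

It follows from a statement about abstract variations of Hodge structure,
Theorem \ref{hodge}. By adjunction and the cone theorem, \eqref{N} holds for one
twist that does not depend on $f$ or $\Sigma$.

\begin{thm}[Nakano positivity of Fujita type]\label{thmC}
In {\rm\ref{setting}}, let $L$ be an ample line bundle on $Y$. Then
$R^if_*\omega_X(D)\otimes L^{\otimes k}$ is Nakano nef for $k\ge n+1$, and it has
a smooth Nakano positive metric for $k\geq n+2$.
\end{thm}

These results are sharp in three respects.
\begin{itemize}
\item One would like to take $\ve=0$ in Theorem \ref{thmA}. This is impossible,
even for Griffiths semipositivity, and even if $X$ is smooth, $D=0$, and the local
monodromies are unipotent (Examples \ref{ex-mixed} and \ref{ex-pure}).
\item For a class of coverings with strata of every codimension, condition
\eqref{N} is also necessary (Example \ref{ex-cover}). We do not claim that it is
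necessary for every $f$.
\item Both bounds in Theorem \ref{thmC} are attained by $X=Y=\bP^n$.
\end{itemize}

Let us compare this with earlier work. The Hodge metric of a pure variation is
Nakano semipositive over $Y^*$ by Griffiths \cite{grif}. Its extension across
$\Sigma$ as a \emph{singular} metric is studied in \cite{ff2}, \cite{bru}, and
\cite{sy}; for twisted versions see \cite{mt} and \cite{wat}. Brunebarbe
\cite{bru} allows arbitrary monodromy and obtains weak positivity in that case.
The closest result known to us is that of Fujino and Takayama \cite{ft}. For a
weakly semistable $f$ and a Nakano semipositive bundle $M$, they construct smooth
metrics with arbitrarily small negative curvature on the tautological line bundle
of $\bP(f_*(\omega_{X/Y}\otimes M))$. We do not treat such coefficients $M$. In
general, positivity of the tautological line bundle does not even give a
Griffiths semipositive metric on the vector bundle itself \cite{dx}. For the
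problem of approximating singular Nakano semipositive metrics, see \cite{im}. Sun
\cite{sun} strengthens nefness for semistable morphisms in another direction, by
reduction modulo $p$. Theorem \ref{thmC} is a metric analogue of the global
generation proposed in \cite{kaw2}.

\begin{say}[Sketch of the proof]
The weight filtration reduces the problem to a pure variation. The Hodge metric
on the lowest Hodge bundle is then the restriction of a flat indefinite form $Q$.
Near $\Sigma$, the matrix of $Q$ is $Q_0\exp(-\sum R_j\log|t_j|^2)$, where $R_j$
is a logarithm of the local monodromy. We modify $Q$ on the whole flat bundle and
restrict afterwards. The modification stops the growth of $Q$ at
$|t_j|^2\approx e^{-T}$. For the nilpotent parts of the $R_j$ this costs
$O(T^{-1}\log T)$ of curvature. For the semisimple parts we insert, on each joint
eigenspace, a potential provided by \eqref{N}. The interaction between different
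eigenspaces turns out to be exponentially small in $T$.

The comparison with nilpotent orbits goes back to \cite{schmid} and \cite{cks}.
Gluing potentials from stratum to stratum by a maximum is a method of P\u aun
\cite{paun}, and the rescaling of an extension class is taken from \cite{dps}.
\end{say}

The paper is organized as follows. Section \ref{sec2} contains elementary facts
on curvature. Section \ref{sec3} describes the Hodge metric near $\Sigma$. In
Section \ref{sec4}, the core of the paper, we construct the metrics. Section
\ref{sec5} gives the geometric theorems, and Section \ref{sec6} the examples.

\begin{notation}
We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and
$dy\wedge d^cy=\frac{\sqrt{-1}}{2\pi}\partial y\wedge\bar\partial y$. The
curvature $\Theta_h$ is normalized so that
$\Theta_{he^{-u}}=\Theta_h+dd^cu$. A smooth real $(1,1)$-form $\beta$ is
\emph{nef on $S$} if for every $\ve>0$ there is $v\in C^\infty(S)$ with
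$\beta|_S+dd^cv\ge-\ve\omega|_S$. For $\bR$-divisor classes on a projective $S$
this is the usual notion.
\end{notation}

\section{Preliminaries}\label{sec2}

\begin{say}[Nakano curvature]
Let $H$ be the matrix of a metric $h$ in a holomorphic frame, so that
$|v|^2=v^*Hv$. For
$\beta=\frac{\sqrt{-1}}{2\pi}\sum\beta_{p\bar q}\,d\zeta_p\wedge d\bar\zeta_q$, we
write $\Theta_h\ge\beta$ or $\Theta_H\geq\beta$ if
\begin{equation}\label{nakano}
\sum_{p,q}v_q^*\bigl(-\partial_p\partial_{\bar q}H
+\partial_{\bar q}H\,H^{-1}\partial_pH\bigr)v_p
\ \ge\ \sum_{p,q}\beta_{p\bar q}\,v_q^*Hv_p
\end{equation}
for all vectors $v_1,\dots,v_n$. Inequalities between forms with values in
endomorphisms are always meant in this sense. If $\Phi$ is a self-adjoint
endomorphism of norm at most $c$ and $-\beta\le\beta'\le\beta$, then
\begin{equation}\label{tensor}
\beta'\otimes\Phi\ge-c\beta .
\end{equation}
Indeed, twice the difference is
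$(\beta+\beta')\otimes(c+\Phi)+(\beta-\beta')\otimes(c-\Phi)$.
\end{say}

\begin{lem}\label{formal}
{\rm(1)} Let $0\to G'\to G\to G''\to0$ be an exact sequence of vector bundles. If
$G'\langle\theta\rangle$ and $G''\langle\theta\rangle$ are Nakano nef, then so is
$G\langle\theta\rangle$.

{\rm(2)} Nakano nefness is preserved by tensor products, Schur functors, and
pull-backs to compact complex manifolds.
\end{lem}

\begin{proof}
(1) In a $C^\infty$ splitting $G=G'\oplus G''$, the operator $\bar\partial_G$ is
$\bar\partial_{G'}\oplus\bar\partial_{G''}$ plus an off-diagonal term. If we
multiply this term by $s>0$, we get an isomorphic holomorphic bundle. For a fixed
direct sum metric, its curvature tends uniformly to that of $G'\oplus G''$ as
$s\to0$.

(2) Lower bounds pull back, and they add under tensor products. A Schur functor
of $G$ is an orthogonal holomorphic direct summand of a tensor power of $G$.
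\end{proof}

For a matrix valued function defined near $0\in\bC^n$, we denote by $\|\cdot\|$
the largest absolute value of its derivatives of order at most two \emph{at the
point} $0$.

\begin{lem}\label{perturb}
Fix $C,\delta>0$, and let $T$ be large in terms of $C$, $\delta$, $n$, and the
rank. Let $H$ and $H'$ be Hermitian matrix valued functions with
\[
\|H'\|\le T^C,\qquad H'(0)\ge T^{-C},\qquad \|H-H'\|\le e^{-\delta T}.
\]
Then $H(0)\ge T^{-C}/2$. If $\Theta_{H'}\ge\beta$ at $0$ and
$|\beta_{p\bar q}|\le T^C$, then
$\Theta_H\ge\beta-e^{-\delta T/2}dd^c|\zeta|^2$ at $0$.
\end{lem}

\begin{proof}
The first claim is clear. When $H'$ is replaced by $H$, each side of
\eqref{nakano} changes by at most $T^{C'}e^{-\delta T}\sum|v_p|^2$ for a constant
$C'$. Moreover $|v_p|^2\le2T^Cv_p^*Hv_p$.
\end{proof}

\begin{say}[Regularized maximum]\label{rmax}
We use the function
\[
\rmax(u_1,\dots,u_k)=\int_{\bR^k}\max_p(u_p+r_p)\prod_p\chi(r_p)\,dr,
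\]
where $\chi\ge0$ is smooth, even, supported in $[-1,1]$, and of integral one
\cite[Chapter I, Lemma 5.18]{dem}. It is smooth, convex, and nondecreasing, and
it commutes with adding one number to all entries. Its first and second
derivatives are bounded. We call $u_p$ \emph{active} if $u_p\ge\max_qu_q-2$.
Entries that are not active may be omitted. If the $u_p$ are functions, then
$dd^c\rmax(u_p)$ is bounded below at each point by a convex combination of the
forms $dd^cu_p$ with $u_p$ active.
\end{say}

\section{Generalities on Hodge metrics near the boundary}\label{sec3}

\begin{say}\label{pure}
In this section and the next, $Y$ is a connected compact complex manifold with a
simple normal crossing divisor $\Sigma=\sum_{j\in I}\Sigma_j$. We consider a
polarized variation of $\bR$-Hodge structure on $Y^*$ with $F^{b+1}=0$ and with
quasi-unipotent local monodromies. We fix $m\geq1$ such that their $m$-th powers
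are unipotent, and put $\Lambda=\frac1m\bZ\cap[0,1)$.

Let $\cV$ be the upper canonical extension, whose residues have eigenvalues in
$(-1,0]$. Let $E\subset\cV$ be the subsheaf of sections that lie in $F^b$ over
$Y^*$. The polarization gives a flat nondegenerate Hermitian form $Q$ on
$\cV|_{Y^*}$. We choose its sign so that its restriction $h$ to $F^b$ is the Hodge
metric. We need three classical facts.
\begin{itemize}
\item[(H1)] $\Theta_h\ge0$ on $Y^*$ (\cite{grif}, \cite[(7.18)]{schmid}).
\item[(H2)] If the local monodromies are unipotent, then $E$ is a subbundle of
$\cV$ (\cite[(4.12)]{schmid}).
\item[(H3)] In the same case, let $\Sigma=\{t_1\cdots t_l=0\}$ locally. The matrix
of the Hodge metric in a local frame of $\cV$ and its inverse are
$O\bigl(\prod_{j\le l}\bigl|\log|t_j|\bigr|^C\bigr)$ for some $C$
(\cite[(5.21)]{cks} or \cite{kas}, applied to the variation and to its dual).
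\end{itemize}
\end{say}

\begin{say}
Let $U=\{|t_1|,\dots,|t_n|<1\}$ be a coordinate polydisc with
$\Sigma\cap U=\{t_1\cdots t_l=0\}$. We number the components so that
$\Sigma_j\cap U=\{t_j=0\}$ for $j\le l$, and put $\ell_j=-\log|t_j|^2$. By the
construction of the canonical extension \cite{del}, $\cV|_U$ has a frame
$(e_\alpha)$ in which
\[
\nabla=d-\sum_{j\le l}R_j\frac{dt_j}{t_j}
\]
with constant commuting matrices $R_j$. Let $R_j=A_j+N_j$ be the Jordan
decomposition, with $N_j$ nilpotent. We may assume that
$A_je_\alpha=a_{\alpha j}e_\alpha$, where
$a_\alpha=(a_{\alpha j})_j\in\Lambda^l$. For $a\in\Lambda^l$, let $\cV_a$ be the
span of the $e_\alpha$ with $a_\alpha=a$.
\end{say}

\begin{lem}\label{flat}
{\rm(1)} As a germ of an endomorphism of $\cV$ at a point of $\Sigma_j$, $R_j$
does not depend on the coordinates or the frame.

{\rm(2)} The matrix of $Q$ is $Q_0\exp(\sum\ell_jR_j)$, where $Q_0$ is constant
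and Hermitian, and $A_j$ and $N_j$ are self-adjoint for $Q_0$. In particular, the
$\cV_a$ are mutually orthogonal.
\end{lem}

\begin{proof}
(1) The endomorphism $R_j$ is flat, and on $\Sigma_j$ it is minus the residue. The
difference of two such endomorphisms is flat and vanishes on $\Sigma_j$. If its
leading term is $t_j^k\Phi$ with $k\ge1$, flatness gives $k\Phi=[R_j,\Phi]$. The
eigenvalues of $\operatorname{ad}R_j$ lie in $(-1,1)$, so $\Phi=0$.

(2) Let $Q_0$ be the matrix of $Q$ in the multivalued flat frame
$\exp(\sum R_j\log t_j)$. It is preserved by $\exp(2\pi\sqrt{-1}R_j)$. Hence $R_j$
and its adjoint have the same image under $\exp(2\pi\sqrt{-1}\,\cdot)$. Both have
their eigenvalues in $[0,1)$, so they are equal. This gives the formula, and the
Jordan components of $R_j$ are self-adjoint by their uniqueness.
\end{proof}

Let $\widetilde U\to U$ be the covering given by $t_j=\tau_j^m$ for $j\le l$ and
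$t_j=\tau_j$ for $j>l$. We write $t^a=\prod_{j\leq l}\tau_j^{ma_j}$. The pulled
back variation has unipotent local monodromies. Its canonical extension has the
frame $(t^{a_\alpha}e_\alpha)$, and by (H2) $F^b$ extends to a subbundle
$\widetilde E$ of it.

\begin{lem}\label{adapted}
After shrinking $U$, there are $a_\mu\in\Lambda^l$ and a frame
$\sigma_\mu=\sum_\alpha c_{\alpha\mu}e_\alpha$ of $E$ with the following
properties.
\begin{itemize}
\item[(1)] The function $c_{\alpha\mu}$ is holomorphic, and it is divisible by
$t_j$ if $a_{\alpha j}>a_{\mu j}$. Each $a_\mu$ is one of the $a_\alpha$.
\item[(2)] The $t^{a_\mu}\sigma_\mu$ form a frame of $\widetilde E$. The matrix of
$h$ in this frame is
\[
\widetilde H=\widetilde C^*Q_0\exp\Bigl(\sum_{j\le l}\ell_jN_j\Bigr)\widetilde C,
\qquad \widetilde C=(t^{a_\mu-a_\alpha}c_{\alpha\mu}),
\]
and $\widetilde C$ is holomorphic on $\widetilde U$.
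\item[(3)] Over $U'=\{|t_1|,\dots,|t_n|<1/2\}$ we have
$\widetilde H\ge C^{-1}\prod_{j\le l}\ell_j^{-C}$ for some $C$.
\end{itemize}
\end{lem}

\begin{proof}
The Galois group acts on $\widetilde E$. Take a basis of eigenvectors of the fiber
at the origin, extend it to a local frame, and project each member to its
isotypic component. We obtain a frame $(\widetilde\sigma_\mu)$ in which
$\widetilde\sigma_\mu$ transforms like $t^{a_\mu}$ for a unique
$a_\mu\in\Lambda^l$.

Let $\widetilde C$ be its matrix with respect to $(t^{a_\alpha}e_\alpha)$. The
entry $\widetilde C_{\alpha\mu}$ is holomorphic and transforms like
$t^{a_\mu-a_\alpha}$. Since $|a_{\mu j}-a_{\alpha j}|<1$, it equals
$t^{a_\mu-a_\alpha}c_{\alpha\mu}(t)$ with $c_{\alpha\mu}$ as in (1). The matrix
$\widetilde C(0)$ is injective and block diagonal, so each $a_\mu$ is some
$a_\alpha$. The matrix $(c_{\alpha\mu}(0))$ is block triangular with the same
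diagonal blocks, so it is injective too. Hence the sections
$\sigma_\mu=t^{-a_\mu}\widetilde\sigma_\mu$ span a subbundle of $\cV$ near the
origin. It agrees with $F^b$ off $\Sigma$, so it is $E$. Finally, (2) follows from
Lemma \ref{flat}, and (3) from (H3).
\end{proof}

We call $U$ with these data a \emph{chart}. For $K\subset\{1,\dots,l\}$, let $S_K$
be the stratum of type $K$ containing $\Sigma_K\cap U$.

\begin{defn}[Exponents]\label{def-exp}
For a stratum $S$, the set $\Exp_S(E)$ consists of the vectors $a_\mu|_K$ that
come from charts with $S_K=S$.
\end{defn}

These vectors are the characters by which the inertia group along $S$ acts on the
fibers of $\widetilde E$. Thus any one chart with $S_K=S$ gives all of them.

\section{Nakano semipositivity theorem}\label{sec4}

We now prove the Hodge theoretic form of our result.

\begin{thm}[Hodge theoretic Nakano semipositivity theorem]\label{hodge}
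In the situation {\rm\ref{pure}}, assume that $\theta$ satisfies \eqref{N} for all
strata $S$ and all $a\in\Exp_S(E)$. Then $E\langle\theta\rangle$ is Nakano nef.
The metrics can be chosen conformal to the Hodge metric outside any given
neighborhood of $\Sigma$.
\end{thm}

\begin{proof}
We may assume $E\neq0$. Let $s_j$ be the canonical section of $\cO_Y(\Sigma_j)$.
Choose a metric with $|s_j|\le1$ and curvature $\gamma_j$, and put
$y_j=-\log|s_j|^2$. In a chart we have $y_j=\ell_j+\psi_j$, where $\psi_j$ is
smooth and $dd^c\psi_j=\gamma_j$. We fix finitely many charts $U$ such that the
smaller polydiscs $U'$ cover $Y$.

Fix $\eta>0$. For each stratum $S$ of type $K$ and each $a\in\Exp_S(E)$, there is
$v_{S,a}\in C^\infty(Y)$ such that
\begin{equation}\label{potential}
\theta+\sum_{j\in K}a_j\gamma_j+dd^cv_{S,a}\ge-\eta\omega
\quad\text{in a neighborhood of }S .
\end{equation}
Indeed, \eqref{N} gives a function on $S$ with the bound $-\frac\eta2\omega|_S$.
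We extend it to $Y$ and add a large multiple of $\sum_{j\in K}|s_j|^2$. Along $S$,
the Levi form of this sum is semipositive with kernel $T_S$. For the other
$a\in\Lambda^K$ we put $v_{S,a}=0$.

Below, $T$ is a sufficiently large real number. The letters $C$ and $\delta$
denote positive constants which may change from line to line. They depend on the
choices made so far, but not on $T$ or on the point considered.

\begin{step}[Construction]\label{step1}
Let $\lambda$ be a smooth concave function with $\lambda(y)=y$ for $y\le0$ which
is constant for $y\ge1$. We put
\[
\lambda_j=T+\lambda(y_j-T),\qquad \kappa_j=y_j-\lambda_j .
\]
Then $\lambda_j$ is smooth on $Y$, and $\kappa_j=0$ where $y_j\le T$. In a chart,
for $a\in\Lambda^l$ with $\supp a=\{j\mid a_j>0\}$, we put
\begin{equation}\label{Psi}
\Psi_a=\rmax_{K\subset\supp a}
\Bigl(v_{S_K,a|_K}+\sum_{j\in K}a_j(y_j-T)\Bigr).
\end{equation}
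Let $\Psi$ be the endomorphism that acts on $\cV_a$ as multiplication by $\Psi_a$.
By Lemma \ref{flat} (2),
\[
Q_T(u,u')=Q\Bigl(\exp\Bigl(-\Psi-\sum_{j\le l}\kappa_jN_j\Bigr)u,\,u'\Bigr)
\]
is a Hermitian form on $\cV$ over $U'\setminus\Sigma$.

We check that these forms glue. Put $C_0=m(2\max_{S,a}\sup|v_{S,a}|+3)$. If
$j\in K$ and $y_j\le T-C_0$, then the entry of $K$ in \eqref{Psi} is smaller by at
least $3$ than that of $K\setminus\{j\}$. Hence
\begin{equation}\label{active}
K\text{ is active only if }y_j>T-C_0\text{ for all }j\in K .
\end{equation}
So the value of $Q_T$ at a point involves only the $R_j$ with $y_j>T-C_0$ there,
and the strata $S_K$ formed from these indices. For large $T$, such a point is as
close as we wish to these divisors and strata. By Lemma \ref{flat} (1) and
compactness, any two of the $U'$ containing it give the same $R_j$ and the same
$S_K$. Thus $Q_T$ is well defined on $Y^*$. It is conformal to $Q$ where all
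$y_j\le T-C_0$.

Next we check that $Q_T$ is smooth across $\Sigma$. The function
\[
x_j=\ell_j-\kappa_j=\lambda_j-\psi_j
\]
is smooth on $U$, and the matrix of $Q_T$ on $\cV_a$ is
\begin{equation}\label{QT}
Q_0\exp\Bigl(\sum_jx_jN_j\Bigr)\cdot\exp\Bigl(\sum_ja_j\ell_j-\Psi_a\Bigr).
\end{equation}
Here $\Psi_a-\sum a_j\ell_j$ is the regularized maximum of the functions
\[
v_{S_K,a|_K}+\sum_{j\in K}a_j(\psi_j-T)+\sum_{j\in\supp a\setminus K}a_j\log|t_j|^2 .
\]
The one with $K=\supp a$ is smooth. Each of the others is smooth except where it
tends to $-\infty$. So $Q_T$ extends to a smooth Hermitian form on $\cV$. We put
\[
h_T=Q_T|_E .
\]
Since $Q_T$ is in general indefinite, we must also prove that $h_T$ is a metric.
\end{step}

\begin{step}[Rescaling]\label{step2}
Fix $P\in U'\setminus\Sigma$. We put
\[
J=\{j\le l\mid y_j(P)\ge T/2\},\qquad J'=\{1,\dots,l\}\setminus J .
\]
Let $\rho_j=\max(|t_j(P)|,e^{-T/2})$ for $j\le l$, and $\rho_j=1$ for $j>l$. We use
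the coordinates $\zeta_j=(t_j-t_j(P))/\rho_j$, and $\|\cdot\|$ refers to them. For
$j\in J$ we have $\rho_j\le Ce^{-T/4}$. For $j\in J'$ we have $\rho_j=|t_j(P)|$,
and $x_j=\ell_j\le T$ near $P$.

For every $j\leq l$, we have $x_j(P)=O(T)$, and the first and second derivatives of
$x_j$ at $P$ are bounded. Indeed, either $y_j(P)>T+1$ and $\lambda_j$ is locally
constant, or $|t_j(P)|\ge\rho_j/C$.

Near $P$ we choose branches of $t_j^{1/m}$ for $j\in J'$, and put
\[
d_a=\prod_{j\in J}\rho_j^{a_j}\prod_{j\in J'}t_j^{a_j},\qquad
w_a=\Psi_a+\sum_{j\in J}a_j\log\frac{|t_j|^2}{\rho_j^2}.
\]
By \eqref{QT}, the matrix of $h_T$ in the holomorphic frame
$(d_{a_\mu}\sigma_\mu)$ is
\begin{equation}\label{H}
H=B^*Q_0\exp\Bigl(\sum_{j\le l}x_jN_j\Bigr)\diag(e^{-w_{a_\alpha}})\,B,
\qquad B_{\alpha\mu}=\frac{d_{a_\mu}}{d_{a_\alpha}}\,c_{\alpha\mu}.
\end{equation}

By \eqref{active}, the germ of $w_a$ at $P$ depends only on $a|_J$. It is the
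regularized maximum, over $K\subset J\cap\supp a$, of
\[
v_{S_K,a|_K}+\sum_{j\in K}a_j\psi_j
+\sum_{j\in K}a_j\log\frac{e^{-T}}{\rho_j^2}
+\sum_{j\in J\setminus K}a_j\log\frac{|t_j|^2}{\rho_j^2}.
\]
All the logarithmic terms are nonpositive at $P$. They all vanish at $P$ for
$K=\{j\in J\cap\supp a\mid\rho_j=e^{-T/2}\}$. Hence they are bounded in every
active entry. In particular, an active $K$ satisfies $|t_j(P)|\ge\rho_j/C$ for
$j\in(J\cap\supp a)\setminus K$, so the derivatives of its entry are bounded too.
Therefore
\begin{equation}\label{w1}
\|w_a\|\le C\qquad\text{for all }a .
\end{equation}
If $K$ is active, then \eqref{active} shows that $P$ lies in the neighborhood of
$S_K$ which appears in \eqref{potential}. Since $a_\mu|_K\in\Exp_{S_K}(E)$, we
obtain from \ref{rmax} that
\begin{equation}\label{w2}
dd^cw_{a_\mu}\ge-\theta-\eta\omega\qquad\text{at $P$, for all }\mu .
\end{equation}

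Let $B_0$ be obtained from $\widetilde C$ by setting $\tau_j=0$ for $j\in J$. It is
a function of $\zeta'=(\zeta_j)_{j\notin J}$, and $(B_0)_{\alpha\mu}=0$ unless
$a_\alpha|_J=a_\mu|_J$. We claim that
\begin{equation}\label{B}
\|B_0\|\le C,\qquad\|B-B_0\|\le e^{-\delta T}.
\end{equation}
By Lemma \ref{adapted} (1), $B_{\alpha\mu}$ is a fixed holomorphic function on $U$
multiplied by one factor for each $j$ with $c:=a_{\mu j}-a_{\alpha j}\neq0$. If
$j\in J$, this factor is $\rho_j^c$ for $c>0$ and $t_j\rho_j^c$ for $c<0$. If
$j\in J'$, it is $t_j^c$ for $c>0$ and $t_j^{1+c}$ for $c<0$. In all four cases its
norm $\|\cdot\|$ is at most $C\rho_j^{1/m}$. This proves \eqref{B} for the entries
with $a_\alpha|_J\ne a_\mu|_J$. For the other entries, $B_0$ is obtained by setting
$t_j=0$ for $j\in J$ in the fixed holomorphic function, and $\|t_j\|\le\rho_j$.
This proves the claim.

For $\xi\in\bR^J$ we define
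\[
M(\xi,\zeta')=B_0^*Q_0\exp\Bigl(\sum_{j\in J}\xi_jN_j
+\sum_{j\in J'}\ell_jN_j\Bigr)B_0 .
\]
The $\cV_a$ are orthogonal and are preserved by the $N_j$. Hence $M$ is block
diagonal, with blocks indexed by the values of $a_\mu|_J$. Write
$x=(x_j)_{j\in J}$. From \eqref{H}, \eqref{w1}, and \eqref{B} we get
\begin{equation}\label{HH}
\|H-H'\|\le e^{-\delta T},\qquad\text{where }
H'=M(x,\zeta')\diag(e^{-w_{a_\mu}}),\quad \|H'\|\leq T^C.
\end{equation}
\end{step}

\begin{step}[Comparison with the Hodge metric]\label{step3}
Let $z\in\bC^J$ be such that $\xi=z+\bar z\in[T/4,4T]^J$. We substitute
$\tau_j=e^{-z_j/m}$ for $j\in J$ in Lemma \ref{adapted} (2), so that
$\ell_j=\xi_j$. We use $(z,\zeta')$ as coordinates and measure $\|\cdot\|$ at the
point $(z,0)$. Since $\widetilde C$ is holomorphic and $|\tau_j|\le e^{-T/(8m)}$
for $j\in J$, we have
\[
\|\widetilde H\|\le T^C,\qquad
\|\widetilde H-M(z+\bar z,\zeta')\|\le e^{-\delta T}.
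\]
Moreover, $\widetilde H\ge T^{-C}$ at this point by Lemma \ref{adapted} (3), and
$\Theta_{\widetilde H}\ge0$ by (H1). Lemma \ref{perturb} now gives
\begin{equation}\label{M1}
T^{-C}\le M\le T^C,\qquad
\Theta_{M(z+\bar z,\zeta')}\ge-e^{-\delta T}dd^c(|z|^2+|\zeta'|^2)
\end{equation}
at all these points $(z,0)$.

For a unit vector $u$, put $\varphi(\xi)=\log(u^*M(\xi,0)^{-1}u)$. This is the
logarithm of the squared norm of a constant section of the dual bundle. A lower
bound in the sense of Nakano is also one in the sense of Griffiths. So \eqref{M1}
gives $|\varphi|\le C\log T$ and
$\partial^2\varphi/\partial\xi_j^2\ge-e^{-\delta T}$ on $[T/4,4T]^J$. Thus
$\varphi+e^{-\delta T}\xi_j^2/2$ is convex in $\xi_j$ and is $O(\log T)$. It
follows that
\[
|\partial\varphi/\partial\xi_j|\le\ve_T:=C\,T^{-1}\log T
\qquad\text{on }[T/3,2T]^J .
\]
Since $u$ is arbitrary and $\partial(M^{-1})=-M^{-1}(\partial M)M^{-1}$, this means
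that
\begin{equation}\label{M2}
-\ve_TM\le\frac{\partial M}{\partial\xi_j}\le\ve_TM
\qquad\text{on }[T/3,2T]^J\times\{0\}.
\end{equation}
\end{step}

\begin{step}[Curvature of $h_T$]\label{step4}
For $j\in J$ we have $T/2-C\le x_j(P)\le T+C$, so \eqref{M1} and \eqref{M2} apply
at $\xi=x(P)$. Choose affine holomorphic functions $z_j(\zeta)$ with
$z_j+\bar z_j=x_j+O(|\zeta|^2)$. Their differentials are bounded. The matrices
\[
M_1=M(x(\zeta),\zeta'),\qquad M_2=M(z(\zeta)+\overline{z(\zeta)},\zeta')
\]
have the same value and the same first derivatives at $P$. By the chain rule,
\[
\Theta_{M_1}=\Theta_{M_2}
-\sum_{j\in J}dd^cx_j\otimes M^{-1}\frac{\partial M}{\partial\xi_j}
\qquad\text{at }P .
\]
The metric $M_2$ is a holomorphic pull-back of the one in \eqref{M1}. Hence
$\Theta_{M_2}\ge-e^{-\delta T}dd^c|\zeta|^2$.

Fix $C_1$ such that $\pm\gamma_j\le C_1\omega$ for all $j\in I$, and put
$\beta_j=C_1\omega-dd^c\lambda_j$. We have
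\[
dd^cx_j=dd^c\lambda_j-\gamma_j,\qquad
dd^c\lambda_j=\lambda''\,dy_j\wedge d^cy_j+\lambda'\gamma_j,
\]
where $\lambda''\le0$ and $0\le\lambda'\le1$. So $\beta_j\geq0$ and
$-\beta_j\le dd^cx_j\le\beta_j$. By \eqref{tensor} and \eqref{M2},
\[
\Theta_{M_1}\ge-e^{-\delta T}dd^c|\zeta|^2-\ve_T\sum_{j\in I}\beta_j .
\]
Each diagonal block of $M_1$ satisfies the same bound. The matrix $H'$ is obtained
by multiplying each block by one of the scalars $e^{-w_{a_\mu}}$. By \eqref{w2},
this lowers the bound by at most $\theta+\eta\omega$.

We have $H'(P)\ge T^{-C}$ by \eqref{w1} and \eqref{M1}, and the forms $\theta$,
$\omega$, $\beta_j$ are bounded at $P$ in the coordinates $\zeta$. So \eqref{HH} and
Lemma \ref{perturb} give $H(P)\ge T^{-C}$ and
\begin{equation}\label{curv}
\Theta_{h_T}\ge-\theta-\eta\omega-\ve_T\sum_{j\in I}\beta_j
-e^{-\delta T}dd^c|\zeta|^2\qquad\text{at }P .
\end{equation}
Since $|d_a|\le1$, the matrix of $h_T$ in the frame $(\sigma_\mu)$ is at least
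$T^{-C}$ on $U'\setminus\Sigma$, and hence on $U'$. Therefore $h_T$ is a smooth
Hermitian metric on $E$ over the whole of $Y$.
\end{step}

\begin{step}[Absorbing the errors]\label{step5}
We put
\[
q_j=\frac{|s_j|^2}{|s_j|^2+e^{-T}},\qquad
\omega_T=\omega+\sum_{j\in I}q_j\,dy_j\wedge d^cy_j .
\]
At $P$ we have $q_j\ge|t_j|^2/(C\rho_j^2)$ and
$\partial y_j=-dt_j/t_j+\partial\psi_j$ for $j\le l$. Hence
$dd^c|\zeta|^2\le C\omega_T$. After decreasing $\delta$ for the last time, we may
replace $dd^c|\zeta|^2$ by $\omega_T$ in \eqref{curv}. The resulting inequality
holds on all of $Y^*$.

Let $g_j=\log(1+e^T|s_j|^2)$ and $u_j=g_j+g_j^2$. These functions are smooth on
$Y$. Differentiating with respect to $y_j$, we find $g_j'=-q_j$ and
$g_j''=q_j(1-q_j)$. Thus
\[
|u_j'|\le2T+3,\qquad u_j''=(1+2g_j)q_j(1-q_j)+2q_j^2\ge q_j .
\]
It follows that $dd^c\sum u_j\ge\omega_T-CT\omega$. The smooth metric
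\[
h_T\cdot\exp\Bigl(\ve_T\sum_{j\in I}\lambda_j-e^{-\delta T}\sum_{j\in I}u_j\Bigr)
\]
therefore has curvature at least
\[
-\theta-\bigl(\eta+C_1|I|\ve_T+CTe^{-\delta T}\bigr)\omega
\]
on $Y^*$, and by continuity on $Y$. For large $T$ this is at least
$-\theta-2\eta\omega$. By Step \ref{step1}, the metric is conformal to $h$ where
all $y_j\le T-C_0$.
\end{step}
Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

The mixed version below strengthens \cite[Theorem 5.21]{ff1}.

\begin{cor}\label{mixed}
Let $\cV$ be a vector bundle on $Y$ with a finite increasing filtration $W$ and a
finite decreasing filtration $F$. Assume the following.
\begin{itemize}
\item[(1)] $F^{b+1}\cV=0$, and all the $\Gr_F^p\Gr^W_k\cV$ are locally free.
\item[(2)] Each $(\Gr^W_k\cV,F)|_{Y^*}$ underlies a polarizable variation of
$\bR$-Hodge structure with quasi-unipotent local monodromies, and $\Gr^W_k\cV$ is
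its upper canonical extension.
\end{itemize}
Put $E=F^b\cV$ and $\Exp_S(E)=\bigcup_k\Exp_S(F^b\Gr^W_k\cV)$. If $\theta$
satisfies \eqref{N} for all $S$ and all $a\in\Exp_S(E)$, then
$E\langle\theta\rangle$ is Nakano nef.
\end{cor}

\begin{proof}
By (1), $F^b\Gr^W_k\cV$ is a subbundle of $\Gr^W_k\cV$. So it is the sheaf attached
to the $k$-th variation in \ref{pure}. These bundles are the graded pieces of the
filtration induced by $W$ on $E$. We conclude by Theorem \ref{hodge} and Lemma
\ref{formal} (1).
\end{proof}

\section{Higher direct images of log canonical divisors}\label{sec5}

\begin{say}\label{geom}
We return to the setting \ref{setting}. We use the following results of Fujino and
Fujisawa, in which unipotency is not assumed. See \cite[Theorem 7.1 (1), Theorem
7.3, Remark 7.4, and Proposition 3.12]{ff1} for the algebraic case and
\cite[Theorem 1.1]{ff3} for the K\"ahler case.
\begin{itemize}
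\item[(a)] $\bV\otimes\bR$ underlies a graded polarizable variation of mixed Hodge
structure, for which $F^0$ is the whole bundle.
\item[(b)] The filtrations $W$ and $F$ extend to the lower canonical extension
${}^l\cV$, whose residues have eigenvalues in $[0,1)$, so that all the
$\Gr_F^p\Gr^W_k({}^l\cV)$ are locally free.
\item[(c)] $R^if_*\omega_{X/Y}(D)\simeq(\Gr_F^0({}^l\cV))^*$.
\end{itemize}
The eigenvalues of the local monodromies have absolute value one by Borel's
argument \cite[(4.5)]{schmid}, applied to the $\Gr_k^W$. Since $\bV$ has a
$\bZ$-structure, they are roots of unity.

Let $\cV=({}^l\cV)^*$ with the dual filtrations. It is the upper canonical
extension of the dual variation, and $F^1\cV=0$, $F^0\cV\simeq E$. Taking canonical
extensions is exact. So $\cV$ satisfies the assumptions of Corollary \ref{mixed}
with $b=0$, and this defines $\Exp_S(E)$. By Lemma \ref{adapted} (1), every exponent
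is a joint eigenvalue of the residues of ${}^l\cV$.
\end{say}

The following is our main theorem. It contains Theorems \ref{thmA}, \ref{thmB},
and \ref{thmC}.

\begin{thm}\label{main}
In the setting {\rm\ref{setting}} the following hold.
\begin{itemize}
\item[(1)] If $\theta$ satisfies \eqref{N} for all $S$ and all $a\in\Exp_S(E)$,
then $E\langle\theta\rangle$ is Nakano nef.
\item[(2)] If every $\Sigma_j$ with non-unipotent local monodromy has nef normal
bundle, then $E$ is Nakano nef.
\item[(3)] If $L$ is an ample line bundle on $Y$, then
$R^if_*\omega_X(D)\otimes L^{\otimes k}$ is Nakano nef for $k\ge n+1$ and Nakano
positive for $k\ge n+2$.
\item[(4)] If $Y$ is projective and contains no rational curve, then
$R^if_*\omega_X(D)$ is Nakano nef.
\end{itemize}
\end{thm}

\begin{proof}
Statement (1) follows from \ref{geom} and Corollary \ref{mixed}.

For (2), let $S$ be of type $J$ and $a\in\Exp_S(E)$. If $j\in J$ and $a_j\ne0$, then
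the monodromy around $\Sigma_j$ is not unipotent. So $c_1(\Sigma_j)$ is nef on
$\Sigma_j$, and hence on $S$. Thus $\theta=0$ satisfies \eqref{N}.

For (3), let $\theta$ be the curvature of a metric on
$\omega_Y\otimes L^{\otimes(n+1)}$. Any $a\in[0,1]^J$ is a convex combination of the
vertices of the cube. So the class in \eqref{N} is a convex combination of the
classes
\[
K_Y+\sum_{j\in J_0}\Sigma_j+(n+1)L,\qquad J_0\subset J .
\]
Let $S_0\supset S$ be the stratum of type $J_0$. By adjunction, this class restricts
to $K_{S_0}+(n+1)L|_{S_0}$. Since $S_0$ is smooth and projective of dimension at most
$n$, the restriction is nef by Mori's cone theorem \cite{mori}. Thus \eqref{N} holds,
and $E\otimes\omega_Y\otimes L^{\otimes(n+1)}$ is Nakano nef by (1). Now take for
$\omega$ the curvature of a positive metric on $L$, take $\ve<1$, and tensor with
further copies of $L$.

For (4), all the $K_{S_0}$ are nef by \cite{mori}, so the same argument applies
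without $L$.
\end{proof}

\begin{cor}\label{vanishing}
Under the assumptions of Theorem {\rm\ref{thmA}}, let $g\colon Z\to Y$ be any
holomorphic map from a smooth projective variety. Let $\mathbb S$ be a Schur functor
and $G$ a Nakano positive vector bundle on $Z$, for example an ample line bundle.
Then $g^*\mathbb S(E)\otimes G$ is Nakano positive, and
\[
H^q(Z,\omega_Z\otimes g^*\mathbb S(E)\otimes G)=0\qquad\text{for }q>0 .
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{formal} (2) and Nakano's vanishing theorem.
\end{proof}

\section{Examples}\label{sec6}

We first show that Nakano nefness does not follow from nefness or from global
generation. The argument is the standard one based on Nakano's vanishing theorem.

\begin{ex}\label{ex-ample}
Let $\pi\colon\bP^2\to\bP^2$ square the coordinates, and put
$G=\pi^*(\Omega^1_{\bP^2}(2))\otimes\cO(1)$. Since $\Omega^1_{\bP^2}(2)$ is globally
generated, $G$ is ample and globally generated. The Euler sequence gives
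\[
0\longrightarrow\omega_{\bP^2}\otimes G(1)\longrightarrow\cO(1)^{\oplus3}
\longrightarrow\cO(3)\longrightarrow0 .
\]
As $9<10$, we have $H^1(\bP^2,\omega_{\bP^2}\otimes G(1))\ne0$. So $G(1)$ is not
Nakano positive, and $G$ is not Nakano nef.
\end{ex}

The next example extends the double cover in \cite[Example 7.9]{ff1}.

\begin{ex}[Sharpness of \eqref{N}]\label{ex-cover}
Let $Z$ be any smooth projective variety with line bundles $L_1,\dots,L_k$, and let
$m\ge2$. Let $X$ be the fiber product over $Z$ of the $\bP(\cO\oplus L_j)$, and $Y$
that of the $\bP(\cO\oplus L_j^{\otimes m})$. Let $f\colon X\to Y$ be the $m$-th power
map in each factor, and take $D=0$ and $i=0$. The $j$-th factor is branched along two
disjoint divisors $\Sigma_j^0$ and $\Sigma_j^\infty$. We have
\[
E=(f_*\cO_X)^*=\bigotimes_{j=1}^k
\Bigl(\cO_Y\oplus\bigoplus_{r=1}^{m-1}M_{j,r}\Bigr),\qquad
M_{j,r}^{\otimes m}\simeq\cO_Y(r\Sigma_j^0+(m-r)\Sigma_j^\infty).
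\]
A stratum $S$ lies in at most one divisor of each pair, and is then disjoint from the
other. So if $S$ has type $J$ and $a\in(\frac1m\bZ\cap[0,1))^J$, then $E|_S$ has a rank
one direct summand whose class is the sum appearing in \eqref{N}. A lower bound for
the curvature passes to quotient line bundles. Therefore $E\langle\theta\rangle$ is
Nakano nef \emph{if and only if} \eqref{N} holds.
\end{ex}

Finally we show that $\ve$ cannot be removed. The bundle that occurs is the well known
one of \cite[Example 1.7]{dps}; for its role in mixed Hodge theory see also \cite{ff2}.

\begin{ex}[The mixed case]\label{ex-mixed}
Let $C$ be an elliptic curve, $X$ the blow-up of $C\times C$ at the origin, and
$f\colon X\to C$ the first projection. Let $D$ be the sum of the strict transforms of
the diagonal $\Delta$ and of $C\times\{0\}$. These are disjoint sections. We take
$\Sigma=\{0\}$ and $i=0$. The weight graded pieces of $\bV$ are constant, so the
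monodromy is unipotent. Taking residues along $D$ gives
\[
0\longrightarrow\cO_C\longrightarrow E_C:=f_*\omega_{X/C}(D)
\longrightarrow\cO_C\longrightarrow0 .
\]
The divisor $\Delta+C\times\{0\}$ is a principal polarization, so
$h^0(C,E_C)=h^0(X,K_X+D)\le1$. Thus the sequence does not split. It remains non-split
after pull-back by any finite surjection $C'\to C$ of smooth curves, because
$H^1(C,\cO_C)\to H^1(C',\cO_{C'})$ is injective.

Suppose that such a pull-back had a smooth Griffiths semipositive metric. Its degree
is zero, so the metric would be flat. The subbundle $\cO_{C'}$ has degree zero, so its
second fundamental form would vanish, and the sequence would split. Hence no such
metric exists, on $E_C$ or on any of these pull-backs.
\end{ex}

\begin{ex}[The pure case]\label{ex-pure}
Gluing the two sections in Example \ref{ex-mixed}, we get a family of stable curves of
genus two over $C$ with Hodge bundle $E_C$. Let $Y$ be a smooth projective variety with
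a surjective morphism to the stack $\overline{\mathcal M}_2$, such that the inverse
image of the boundary is supported on a simple normal crossing divisor $\Sigma$. The
total space of the induced family of curves has Gorenstein toric singularities, which
are canonical. Let $X$ be a projective resolution of it which is an isomorphism over
$Y^*$.

Then $f\colon X\to Y$ with $D=0$ is as in \ref{setting}, the local monodromies are
unipotent, and $f_*\omega_{X/Y}$ is the Hodge bundle. For some finite surjection
$C'\to C$, the morphism $C'\to\overline{\mathcal M}_2$ lifts to $Y$. The pull-back of
$f_*\omega_{X/Y}$ to $C'$ is that of $E_C$. So $f_*\omega_{X/Y}$ has no smooth Griffiths
semipositive metric, although it is Nakano nef by Theorem \ref{thmA}.
\end{ex}

\end{document}
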